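\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ET}{\mathbb{E}_T}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\R}{\mathcal{R}}

\title{A short proof of the adaptive rates\\ for irregular mean and covariance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovkine, Klutchnikoff and Patilea estimate the mean and the covariance of functional data by smoothing each curve with a bandwidth that minimizes an estimated risk. We derive the rates of these bandwidths and estimators from one elementary argument, for both functions and for both independent and common designs. Over a geometric block of bandwidths, the kernel weights of a curve at a point are controlled by two binomial counts. Chebyshev's inequality then replaces all the exponential bounds of the original proof. We also justify a step that the original proof leaves out, the use of one sample both to select the bandwidth and to estimate. With independent design this step calls for a geometric grid of bandwidths or a mildly regular kernel, and an example shows that some such condition is necessary.
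\end{abstract}

\section{Introduction}

Functional data usually come as noisy values of a sample of curves at finitely many points. The curves $X^{(1)},\dots,X^{(N)}$ are modeled as independent copies of a second-order process $X$ with continuous paths on a compact interval $\mathcal T$, each measured about $\m$ times. The first objects to estimate are
\[
\mu(t)=\EE X_t\qquad\text{and}\qquad \Gamma(s,t)=\EE[X_sX_t]-\mu(s)\mu(t).
\]

One can smooth the curves one at a time and then average, as in \citet{HMW}, or pool the measurements, as in \citet{LH} and \citet{ZW}. The best attainable rates depend on the regularity of the curves and on whether they share their design points; see \citet{CY} for the mean. This regularity is seldom known, but \citet{GKP22} showed that it can be estimated. \citet{GKP}, hereafter GKP, insert such an estimate into a risk bound that includes a penalty for discarded curves, and minimize over the bandwidth. Their main results, Theorems~2 and~3, give the rates of the selected bandwidths and of the resulting estimators. The method has been carried over to principal components by \citet{WPK} and to functional time series by \citet{MPV}.

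The proof in GKP is the only one we know of for these theorems. It treats the mean and the covariance separately, and uses Chernoff and Bernstein inequalities on fine grids of bandwidths, a truncation argument, and expansions of multinomial probabilities. It also relies on an exponential bound for the regularity estimator, for whose proof the reader is referred to \citet{GKP22}.

The proof below needs none of this. We regard the mean and the cross-moment as the cases $d=1$ and $d=2$ of a product moment. When the bandwidth ranges over a block $[b,qb]$, the weights of a curve are bounded in terms of counts that do not depend on the bandwidth, so uniformity over the block is automatic. There are only $O(\log\m)$ blocks, so Chebyshev's inequality suffices. The regularity estimator is handled by the triangle inequality. No result of GKP is used.

One difference between the statements must be pointed out. The selected bandwidth depends on the measurements, whereas GKP bound the risk at a fixed bandwidth and then substitute the selected one. We obtain the bandwidth rates, the rate of this substituted risk, and the common design results for all their kernels and bandwidth ranges. For the actual error with independent design, we add condition (K) of Section~\ref{sec:main}. It holds for every kernel when the risk is minimized over a geometric grid, and for all the usual kernels when it is minimized over an arbitrary set. Without it the covariance statement is false; see Section~\ref{sec:disc}.

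Several ingredients are borrowed. The Cauchy--Schwarz lower bound for the variance term, the use of inverse binomial moments \citep{CS}, and the separation of the smoothing error from the effect of discarded curves are all in GKP. Geometric blocks are standard in the study of random bandwidths; see \citet{EM}. Lemma~\ref{lem:max} is a maximal inequality of a familiar kind \citep[compare the monotone processes in][Sec.~2.11]{VW}, and we prove it by a randomization in the manner of Maurey \citep{Pisier}.

Section~\ref{sec:counts} introduces the model and the counts. Section~\ref{sec:reg} deals with the local regularity. Section~\ref{sec:main} states the theorems and the two lemmas behind them, and Section~\ref{sec:disc} discusses their scope. All proofs are in the Appendix.

\section{From kernel weights to counts}\label{sec:counts}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that does not depend on $N$, the curve or the bandwidth, and $a\asymp b$ if $a\lesssim b\lesssim a$. The symbol $\asymp_\PP$ means that $\asymp$ holds, with fixed constants, with probability tending to one. Expectation given the design is denoted by $\ET$, and $0/0=0$. The observations are
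\[
Y_{im}=X^{(i)}(T_{im})+\sigma_{im}e_{im},\qquad \sigma_{im}=\sigma\big(T_{im},X^{(i)}(T_{im})\big),\qquad 1\le m\le M_i,\quad 1\le i\le N.
\]

\begin{assumption}\label{A1}
The $e_{im}$ are i.i.d., centered, with unit variance, and $|\sigma|\le\sigma_{\max}$ for a constant $\sigma_{\max}>0$. The curves, the $e_{im}$ and the design are independent. We have $N\to\infty$ and $\log N=O(\log\m)$. The design is of one of two types.
\begin{itemize}
\item \emph{Independent design.} We have $M_i\asymp\m$ and, given the $M_i$, the $T_{im}$ are i.i.d.\ with a density bounded above and away from zero on $\mathcal T$.
\item \emph{Common design.} We have $M_i=\m$ and the $T_{im}=T_m$ are nonrandom. Their spacings are $\asymp1/\m$, and they come within $O(1/\m)$ of both ends of $\mathcal T$.
\end{itemize}
The kernel $K$ is a bounded density with support $[-1,1]$ and is bounded away from zero on some sub-interval. For estimation at an endpoint of $\mathcal T$, this sub-interval lies on the side of the data.
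\end{assumption}

Fix $d\in\{1,2\}$ and $d$ distinct points $t_k\in\mathcal T$, $1\le k\le d$. Put $X_{ik}=X^{(i)}(t_k)$. The Nadaraya--Watson weights and smoothers are
\[
W_{imk}(h)=\frac{K((T_{im}-t_k)/h)}{\sum_{m'}K((T_{im'}-t_k)/h)},\qquad \widehat X_{ik}(h)=\sum_mW_{imk}(h)Y_{im}.
\]
The sum $w_{ik}=\sum_mW_{imk}$ equals $0$ if the smoother is degenerate, and $1$ otherwise. Curve $i$ is retained when $w_i=\prod_kw_{ik}$ equals $1$, and $\W=\sum_iw_i$ is the number of retained curves. Let
\[
\gamma=\EE\prod_kX_{t_k},\qquad \widetilde\gamma=\frac1N\sum_i\prod_kX_{ik},\qquad \widehat\gamma(h)=\frac1{\W(h)}\sum_i\prod_k\widehat X_{ik}(h).
\]
For $d=1$ and $t_1=t$ these are written $\mu(t)$, $\widetilde\mu(t)$ and $\widehat\mu(t;h)$. For $d=2$ and $(t_1,t_2)=(s,t)$, the covariance estimator is $\widehat\Gamma(s,t;h)=\widehat\gamma(h)-\widehat\mu(s;h)\widehat\mu(t;h)$.

The rates are governed by
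\[
\pi(h)=\min(1,\m h)^d,\qquad \ell(h)=\max(1,\m h),\qquad \nu(h)=N\pi(h)\ell(h).
\]
With independent design, a curve is retained with probability of order $\pi(h)$, and it then has about $\ell(h)$ points near each $t_k$. Thus $\nu(h)$ plays the role of a sample size.

Choose $\alpha\ne0$ and $q>1$ such that $K$ is bounded away from zero on $\alpha[1,q^2]$. If $t_k$ is an endpoint, take $\alpha=\alpha_k$ with the sign that points into $\mathcal T$. To a \emph{block} of bandwidths $[b,qb]$ we attach
\[
\text{the \emph{window} }\ [t_k-qb,\,t_k+qb]\qquad\text{and, inside it, the \emph{core} }\ t_k+\alpha b\,[q,q^2].
\]
We always take $b$ so small that the windows are disjoint and the cores lie in $\mathcal T$. Let $n_{ik}$ and $n'_{ik}$ be the numbers of design points of curve $i$ in the $k$th window and in the $k$th core, and let
\[
\omega_{ik}=1/(1+n'_{ik}).
\]
If $x$ is in the core and $h$ is in the block, then $(x-t_k)/h\in\alpha[1,q^2]$. Hence, for all $h\in[b,qb]$ at once, the weights vanish outside the window, and
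\begin{equation}\label{eq:w}
W_{imk}(h)\lesssim\omega_{ik}\ \text{ for all }m,\qquad W_{imk}(h)\gtrsim1/n_{ik}\ \text{ if $T_{im}$ is in the core}.
\end{equation}
The whole proof rests on these two inequalities.

\section{Local regularity estimator}\label{sec:reg}

Let $\Delta=2\exp(-\log^\eta\m)$ with $0<\eta<1$, and let $\widetilde X^{(i)}$ be a pilot estimate of $X^{(i)}$.

\begin{assumption}\label{A2}
For each $t\in\{t_1,\dots,t_d\}$ there are $H_t\in(0,1)$ and $L_t,\beta,\tau>0$ such that, for $u,v\in\mathcal T$ within $\Delta/2$ of $t$:
\begin{itemize}
\item[(a)] $\EE(X_u-X_t)^4\lesssim1$;
\item[(b)] $\EE(X_u-X_v)^2=L_t^2|u-v|^{2H_t}\{1+O(\Delta^{2\beta})\}$, uniformly over $u\le t\le v$;
\item[(c)] $\EE(\widetilde X^{(i)}_u-X^{(i)}_u)^2\lesssim\m^{-\tau}$;
\item[(d)] $N\Delta^{4H_t}/\log^2\m\to\infty$.
\end{itemize}
\end{assumption}

Take consecutive points $u_1,u_2,u_3\in\mathcal T$ at distance $\Delta/4$ from each other, with $u_2=t$ if $t$ is interior and $u_1=t$ if $t$ is an endpoint. At the right endpoint they are numbered from right to left, so that (b) always applies to the pairs $\{u_1,u_2\}$ and $\{u_1,u_3\}$. The estimators of GKP are
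\[
\widehat H_t=\frac{\log(\widehat\theta_{13}/\widehat\theta_{12})}{2\log2},\qquad
\widehat L_t^2=\frac{\widehat\theta_{12}+\widehat\theta_{23}}{2(\Delta/4)^{2\widehat H_t}},\qquad\text{where}\quad
\widehat\theta_{jj'}=\frac1N\sum_i\big(\widetilde X^{(i)}_{u_j}-\widetilde X^{(i)}_{u_{j'}}\big)^2.
\]
The following is all we need to know about them.

\begin{lemma}\label{lem:reg}
Under Assumptions~\ref{A1} and~\ref{A2}, we have $\widehat L_t\asymp_\PP1$, and $h^{\widehat H_t}\asymp_\PP h^{H_t}$ uniformly over $(N\m)^{-2}\le h\le1$.
\end{lemma}

\section{Adaptive mean and covariance function estimators}\label{sec:main}

\subsection{The bandwidth rule}

Define the bias and variance terms
\[
B_k(h,a)=\frac1{\W(h)}\sum_iw_i(h)\sum_mW_{imk}(h)|T_{im}-t_k|^a,\qquad
V_k(h)=\frac1{\W(h)^2}\sum_iw_i(h)\max_mW_{imk}(h).
\]
The risks that GKP minimize for the mean and for the covariance are the cases $d=1$ and $d=2$ of
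\[
\R(h)=\sum_{k=1}^dc_k\Big\{d\,\widehat L_{t_k}^2B_k(h,2\widehat H_{t_k})+\sigma_{\max}^2V_k(h)\Big\}
+\operatorname{Var}\Big(\prod_kX_{t_k}\Big)\Big\{\frac1{\W(h)}-\frac1N\Big\}.
\]
Here $c_1=1$ if $d=1$, and $(c_1,c_2)=(\EE X_{t_2}^2,\EE X_{t_1}^2)$ if $d=2$. We set $\R(h)=\infty$ if $\W(h)=0$.

Let $\HN$ be a set of bandwidths. As the infimum of $\R$ over $\HN$ need not be attained, we let $h^*$ be any measurable choice in $\HN$ with $\R(h^*)\le2\inf_{\HN}\R$. This includes exact minimizers. Put $H=\min_kH_{t_k}$ and
\[
h_0=\begin{cases}
\max\big\{(N\m)^{-1/(2H+1)},\ (N\m^d)^{-1/(2H+d)}\big\}&\text{with independent design},\\[2pt]
\max\big\{(N\m)^{-1/(2H+1)},\ \m^{-1}\big\}&\text{with common design}.
\end{cases}
\]
With independent design, $h_0$ is the solution of $h^{2H}=1/\nu(h)$.

\begin{assumption}\label{A3}
We have $\sup\HN\to0$, and $\HN$ contains some $h_1\asymp h_0$, with $\W(h_1)>0$ if the design is common. If $d=2$, then $c_1,c_2>0$ and $\sup_u\EE X_u^4<\infty$.
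\end{assumption}

The next condition is used only where it is named.
\begin{itemize}
\item[(K)] At least one of the following holds.
\begin{itemize}
\item[(i)] The number of elements of $\HN$ in $[b,2b]$ is bounded uniformly in $b$ and $N$.
\item[(ii)] On $[-1,1]$, $K(u)=(1-|u|)^pK_0(u)$, where $p\ge0$ and $K_0$ has bounded variation and is bounded away from zero.
\end{itemize}
\end{itemize}
Case (i) covers geometric grids of fixed ratio, with any kernel. Case (ii) covers the uniform, triangular, Epanechnikov, biweight, tricube, cosine and truncated Gaussian kernels, with any $\HN$, for instance an interval.

\subsection{Adaptive mean estimation}

\begin{theorem}\label{thm:mean}
Let Assumptions~\ref{A1}--\ref{A3} hold with $d=1$ and $t_1=t$. With independent design, $h^*\asymp_\PP(N\m)^{-1/(2H+1)}$ and, under {\rm(K)},
\[
\widehat\mu(t;h^*)-\widetilde\mu(t)=O_\PP\Big((N\m)^{-\frac H{2H+1}}\Big),\qquad
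\widehat\mu(t;h^*)-\mu(t)=O_\PP\Big((N\m)^{-\frac H{2H+1}}+N^{-1/2}\Big).
\]
With common design, $\widehat\mu(t;h^*)-\mu(t)=O_\PP(\m^{-H}+N^{-1/2})$.
\end{theorem}

\subsection{Adaptive covariance estimation}

\begin{theorem}\label{thm:cov}
Let Assumptions~\ref{A1}--\ref{A3} hold with $d=2$ and $(t_1,t_2)=(s,t)$, $s\neq t$. With independent design, $h^*\asymp_\PP\max\{(N\m^2)^{-1/(2H+2)},(N\m)^{-1/(2H+1)}\}$ and, under {\rm(K)},
\[
\widehat\Gamma(s,t;h^*)-\Gamma(s,t)=O_\PP\Big((N\m^2)^{-\frac H{2H+2}}+(N\m)^{-\frac H{2H+1}}+N^{-1/2}\Big).
\]
With common design, $\widehat\Gamma(s,t;h^*)-\Gamma(s,t)=O_\PP(\m^{-H}+N^{-1/2})$.
\end{theorem}

\subsection{The risk and the error on one block}

With common design, both theorems follow directly from \eqref{eq:w} and Lemma~\ref{lem:reg}. With independent design, we use two more lemmas. The first gives the order of each term of $\R$, and so locates $h^*$.

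\begin{lemma}\label{lem:design}
Let Assumption~\ref{A1} hold with independent design. For each block there is an event of probability at least $1-C/\{N\pi(b)\}$ on which, for all $h\in[b,qb]$, all $k$ and all $0<a\le2$,
\[
\W(h)\asymp N\pi(b),\qquad B_k(h,a)\asymp h^a,\qquad V_k(h)\asymp\frac1{\nu(b)},\qquad \frac1{\W(h)}-\frac1N\lesssim\frac1{\nu(b)}.
\]
On the same event, $V_k(h)\gtrsim1/\nu(b)$ for every $h<b$ with $\W(h)>0$.
\end{lemma}

The second bounds the error on the few blocks where $h^*$ can lie.

\begin{lemma}\label{lem:error}
Let Assumptions~\ref{A1} and~\ref{A2} hold with independent design, and let $\EE\prod_kX_{t_k}^2<\infty$. Let $b=b_N\le\Delta/(2q)$ satisfy $\nu(b)\to\infty$, and put $r=b^H+\nu(b)^{-1/2}$. Then
\[
\sup_{h\in[b,qb]}\ET|\widehat\gamma(h)-\widetilde\gamma|=O_\PP(r)
\qquad\text{and, under {\rm(K)},}\qquad
\sup_{h\in\HN\cap[b,qb]}|\widehat\gamma(h)-\widetilde\gamma|=O_\PP(r).
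\]
\end{lemma}

\section{Discussion and conclusions}\label{sec:disc}

Theorems~\ref{thm:mean} and~\ref{thm:cov} have the conclusions of Theorems~2 and~3 of GKP, for the same estimators and without sample splitting. Several of their hypotheses turn out to be unnecessary. We do not use exponential moments of the increments or of the pilot errors, H\"older continuity of the design density, or either of their lower bounds on $\min\HN$.

Our assumptions also spell out what GKP use tacitly. The range $\HN$ has to contain a bandwidth of the announced order. The design and the kernel have to reach the point of estimation, and the coefficients of the bias and variance terms in $\R$ have to be positive. Finally, $\widehat H_t$ has to be accurate enough, which is the role of $\eta<1$ and of Assumption~\ref{A2}(d). The latter holds whenever the probability bound in their Theorem~1 tends to zero, as their proof requires.

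Condition (K) is different, in that it is a real addition to the printed statements. It holds for the uniform kernel, for which GKP write out their proofs. Without it we still obtain, with independent design,
\begin{equation}\label{eq:plug}
\mathcal E(h^*)=O_\PP(h_0^H),\qquad\text{where }\ \mathcal E(h)=\ET|\widehat\gamma(h)-\widetilde\gamma|.
\end{equation}
This is the kind of conclusion that substitution into a fixed-bandwidth risk bound provides. It does not control the error at $h^*$, because $h^*$ is not a function of the design alone.

The example at the end of the Appendix shows that this distinction matters. It uses an admissible kernel that equals the uniform kernel almost everywhere, and it produces two exact minimizers of $\R$ whose covariance estimates stay a fixed distance apart. For the mean, the same happens with near-minimizers. So (K) cannot be deleted from either theorem. One case of the printed statements remains undecided: the error of the mean estimator at an exact minimizer, with independent design, when both parts of (K) fail. Neither the proof below nor that of GKP covers it.

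\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Technical details and proofs}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $j\in\{2,3\}$. Define $\overline\theta_{1j}$ like $\widehat\theta_{1j}$, with the true curves in place of the pilots. By (a) and Chebyshev's inequality, $\overline\theta_{1j}-\EE\overline\theta_{1j}=O_\PP(N^{-1/2})$. By (c), the triangle inequality in $\mathbb R^N$ and Markov's inequality, $\widehat\theta_{1j}^{1/2}-\overline\theta_{1j}^{1/2}=O_\PP(\m^{-\tau/2})$. With (b) and (d), this gives
\[
\frac{\widehat\theta_{1j}}{L_t^2|u_1-u_j|^{2H_t}}-1
=O_\PP\big(\Delta^{2\beta}+N^{-1/2}\Delta^{-2H_t}+\m^{-\tau/2}\Delta^{-H_t}\big)=o_\PP(1/\log\m).
\]
Hence $\widehat H_t-H_t=o_\PP(1/\log\m)$. The claim on $h^{\widehat H_t}$ follows, since $|\log h|\lesssim\log\m$ on the stated range. It applies in particular to $h=\Delta/4$. As $0\le\widehat\theta_{23}\le2\widehat\theta_{12}+2\widehat\theta_{13}$, we get $\widehat L_t\asymp_\PP1$.
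\end{proof}

In the proofs of Lemmas~\ref{lem:design} and~\ref{lem:error} we condition on the $M_i$; no constant depends on them. We write $\pi,\ell,\nu$ for the values at $b$, and note that either $\pi=1$ or $\ell=1$. Let $\chi_i$ be the indicator that $n_{ik}\ge1$ for all $k$.

\begin{proof}[Proof of Lemma~\ref{lem:design}]
If $U$ is binomial with parameters $n$ and $p$, then for every integer $j\ge1$,
\begin{equation}\label{eq:inv}
\EE\frac1{(1+U)^j}\le\EE\frac{j!}{(U+1)\cdots(U+j)}\le\frac{j!}{(np)^j}.
\end{equation}
The last step uses $\binom nu/\{(u+1)\cdots(u+j)\}\le n^{-j}\binom{n+j}{u+j}$. We claim that
\begin{equation}\label{eq:mom}
\EE\chi_i\asymp\pi,\qquad \EE[\chi_in_{ik}^2]\lesssim\pi\ell^2,\qquad \EE[\chi_i\omega_{ik}^2]\lesssim\pi/\ell^2,\qquad \EE\omega_{ik}^2\lesssim1/\ell^2.
\end{equation}
A design point falls in a given window or core with probability $\asymp b$. If $\m b\ge1$, the upper bounds follow from $\chi_i\le1$, the binomial second moment and \eqref{eq:inv}. If $\m b<1$, they follow from $\omega_{ik}\le1$ and
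\[
\EE\chi_i\le\EE[\chi_in_{ik}^2]\le\EE\Big[n_{ik}\prod_{k'}n_{ik'}\Big]\lesssim(\m b)^d+(\m b)^{d+1}.
\]
For the lower bound, reserve $\lfloor M_i/d\rfloor$ of the design points for each window. By independence, $\EE\chi_i\ge(1-e^{-c\m b})^d\gtrsim\pi$.

Given the window counts, the $n'_{ik}$ are independent binomial variables with $n_{ik}$ trials and success probabilities bounded away from zero. Therefore $Z_i=\prod_k(n'_{ik}/n_{ik})\le\chi_i$ has mean $\asymp\pi$. Each of $Z_i$, $\chi_i$, $\chi_in_{ik}/\ell$ and $\chi_i\ell\omega_{ik}$ has second moment $\lesssim\pi$ and vanishes when $\chi_i=0$. By Cauchy--Schwarz, each has mean $\lesssim\pi$. Apply Chebyshev's inequality to their sums over $i$, and to $\sum_i\ell\omega_{ik}$. Outside an event of probability $O(1/(N\pi))$,
\[
\sum_iZ_i\asymp\sum_i\chi_i\asymp N\pi,\qquad \sum_i\chi_in_{ik}\lesssim\nu,\qquad \sum_i\chi_i\omega_{ik}\lesssim\frac{N\pi}\ell,\qquad \sum_i\omega_{ik}\lesssim\frac N\ell .
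\]

The rest is deterministic. Let $h\in[b,qb]$. Since $Z_i\le w_i\le\chi_i$, we have $\W\asymp N\pi$. Keeping only the core points and using \eqref{eq:w},
\[
h^a\ge B_k(h,a)\gtrsim\frac{h^a}{\W}\sum_iZ_i\gtrsim h^a.
\]
A discarded curve has an empty core, so $1-w_i\le\sum_k\omega_{ik}$. Together with \eqref{eq:w}, this gives
\[
V_k\lesssim\frac1{\W^2}\sum_i\chi_i\omega_{ik}\lesssim\frac1\nu,\qquad
\frac1\W-\frac1N=\frac{\sum_i(1-w_i)}{N\W}\lesssim\frac1\nu.
\]
Finally, take any $h\le qb$ with $\W(h)>0$. A retained curve has $\max_mW_{imk}\ge1/n_{ik}$. By Cauchy--Schwarz,
\[
V_k\ge\frac1{\W^2}\sum_i\frac{w_i}{n_{ik}}\ge\frac1{\sum_iw_in_{ik}}\ge\frac1{\sum_i\chi_in_{ik}}\gtrsim\frac1\nu.\qedhere
\]
\end{proof}

For a function $f$ on a set $\mathcal B\subset\mathbb R$, let $\|f\|$ be the sum of $\sup_{\mathcal B}|f|$ and the total variation of $f$ on $\mathcal B$. This is a norm, and $\|fg\|\le\|f\|\|g\|$.

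\begin{lemma}\label{lem:max}
If $\xi_1,\dots,\xi_n$ are independent and centered with variance $v$, then
\[
\EE\sup_{h\in\mathcal B}\Big\{\sum_j\xi_jf_j(h)\Big\}^2\le4v\sum_j\|f_j\|^2.
\]
\end{lemma}

\begin{proof}
The vectors $(f_j(h))_j$ form a separable subset of $\mathbb R^n$, so by monotone convergence we may take $\mathcal B$ finite. Write $f_j(h)=\sum_{u\in\mathcal B,\,u\le h}\delta_j(u)$. Then $a_j=\sum_u|\delta_j(u)|\le\|f_j\|$, and we may assume $a_j>0$. Independently of each other and of the $\xi_j$, draw $U_j$ with $\PP(U_j=u)=|\delta_j(u)|/a_j$. The random step function $F_j(h)=a_j\operatorname{sign}(\delta_j(U_j))\mathbf 1\{U_j\le h\}$ has mean $f_j(h)$. By Jensen's inequality, replacing $f_j$ by $F_j$ can only increase the left-hand side. Given the $U_j$, the values $\sum_j\xi_jF_j(h)$ are partial sums of independent centered variables with total variance $v\sum_ja_j^2$. Doob's $L^2$ maximal inequality completes the proof.
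\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Let $\mathcal B$ be a single point of $[b,qb]$ for the first claim, and $\mathcal B=\HN\cap[b,qb]$ for the second. Put $\rho_{ik}=n_{ik}\omega_{ik}$ and $\rho_i=\prod_k\rho_{ik}$. Note that $\rho_{ik}\ge1/2$ when $n_{ik}\ge1$.

\smallskip\noindent\emph{The weights.} We first show that
\begin{equation}\label{eq:bv}
\|W_{imk}\|\lesssim n_{ik}\omega_{ik}^2=\rho_{ik}^2/n_{ik},\qquad \|w_i\|\lesssim1.
\end{equation}
If $\mathcal B$ has boundedly many points, this follows from \eqref{eq:w}. Under (K)(ii), let $\phi(u)=(1-|u|)^p$ on $[-1,1]$ and $\phi=0$ elsewhere. Let $x_m=T_{im}-t_k$, labeled so that $|x_1|$ is the smallest. Then $w_{ik}$ is the indicator of the half-line $\{h:\phi(x_1/h)>0\}$, which proves the second bound. On this half-line,
\[
W_{imk}=\frac{A_m}{\sum_{m'}A_{m'}},\qquad A_m(h)=\frac{K(x_m/h)}{\phi(x_1/h)}.
\]
The ratio $\phi(x_m/h)/\phi(x_1/h)$ is nondecreasing in $h$ with values in $[0,1]$, so $\|A_m\|\lesssim1$ there. Since $A_1\gtrsim1$ and $A_m\ge K(x_m/h)$, the denominator $\sum_{m'}A_{m'}$ is $\gtrsim1/\omega_{ik}$. Its variation on the block is $\lesssim n_{ik}$. Hence $\|W_{imk}\|\lesssim\omega_{ik}+n_{ik}\omega_{ik}^2$, including the jump where the half-line begins. This proves \eqref{eq:bv}.

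\smallskip\noindent\emph{The decomposition.} Put $G_{i1}=1$ if $d=1$, and $(G_{i1},G_{i2})=(\widehat X_{i2},w_{i1}X_{i1})$ if $d=2$. Telescoping the product gives
\[
\W(\widehat\gamma-\widetilde\gamma)=\sum_{k,i,m}G_{ik}W_{imk}\{X^{(i)}(T_{im})-X_{ik}\}
+\sum_{k,i,m}G_{ik}W_{imk}\sigma_{im}e_{im}
+\sum_i\Big(w_i-\frac\W N\Big)\Big(\prod_kX_{ik}-\gamma\Big),
\]
where $m$ runs over the $k$th window. Call the three sums $S_1,S_2,S_3$. For $d=2$, $G_{ik}$ is a combination of the weights of the other window, with coefficients of bounded second moment. By \eqref{eq:bv} and Minkowski's inequality, $\ET\|G_{ik}\|^2\lesssim\prod_{k'\ne k}\rho_{ik'}^4$.

For $S_1$, Assumption~\ref{A2}(b), \eqref{eq:bv} and Cauchy--Schwarz give $\ET\sup_{\mathcal B}|S_1|\lesssim b^H\sum_i\rho_i^2$.

For $S_2$, fix $k$ and condition on everything except the $e_{im}$ of the $k$th window. This fixes $G_{ik}$ and $\sigma_{im}$, because the windows are disjoint. Lemma~\ref{lem:max} then gives $\ET\sup_{\mathcal B}S_2^2\lesssim\sum_{k,i}\rho_i^4/n_{ik}$.

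For $S_3$, observe that subtracting from $N$ functions their average multiplies the sum of their squared norms by at most $4$. Apply this to the $w_i$ and to the $1-w_i$. We have $\|w_i\|^2\lesssim\chi_i$. Also $\|1-w_i\|^2\lesssim\sum_k\omega_{ik}$, because $w_i\equiv1$ on the block unless a core is empty. By Lemma~\ref{lem:max}, $\ET\sup_{\mathcal B}S_3^2\lesssim\min(\sum_i\chi_i,\sum_{k,i}\omega_{ik})$. Altogether,
\[
\ET\sup_{\mathcal B}\W|\widehat\gamma-\widetilde\gamma|\lesssim\Xi:=b^H\sum_i\rho_i^2+\Big(\sum_{k,i}\frac{\rho_i^4}{n_{ik}}\Big)^{1/2}+\min\Big(\sum_i\chi_i,\sum_{k,i}\omega_{ik}\Big)^{1/2},
\]
and $\Xi$ does not depend on $\mathcal B$.

\smallskip\noindent\emph{Averaging over the design.} By \eqref{eq:inv}, the expectation of $\rho_i^4$ given the window counts is $\lesssim\chi_i$, and hence so is that of $\rho_i^2$. Since $\chi_i/n_{ik}\le2\chi_i\omega_{ik}$, \eqref{eq:mom} yields
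\[
\EE\Xi\lesssim N\pi b^H+(N\pi/\ell)^{1/2}=N\pi r.
\]
Now $N\pi=\min(N,\nu)\to\infty$. By Lemma~\ref{lem:design}, $\W\gtrsim N\pi$ on the whole block with probability tending to one. Markov's inequality gives both claims.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mean} and~\ref{thm:cov}]
With either design, $(N\m)^{-1}\le h_0\le\m^{-1/3}$, so that $h_0=o(\Delta)$. We work on the event where the bounds of Lemma~\ref{lem:reg} hold. On it, $0<\widehat H_{t_k}<1$ for large $N$.

\smallskip\noindent\emph{Independent design.} Let $h_-=h_0/\log\m$, and cover $[h_-,\sup\HN]$ by the $O(\log\m)$ blocks with $b=q^jh_-$, $j\ge0$. For each of them,
\[
N\pi(b)\ge\min\{N,\nu(h_-)\}\ge\min\{N,\,h_0^{-2H}/\log^2\m\}\gg\log\m,
\]
where we used Assumption~\ref{A2}(d). So the events of Lemma~\ref{lem:design} hold simultaneously with probability tending to one. On their intersection, for $h\in\HN$,
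\[
\R(h)\asymp h^{2H}+\frac1{\nu(h)}\quad\text{if }h\ge h_-,\qquad
\R(h)\gtrsim\frac1{\nu(h_-)}\ge h_0^{2H}\log\m\quad\text{if }h<h_-.
\]
Since $\R(h^*)\le2\R(h_1)\lesssim h_0^{2H}=1/\nu(h_0)$, we must have $h^*\ge h_-$ for large $N$, and then $h^*\lesssim h_0$ and $\nu(h^*)\gtrsim\nu(h_0)$. As $\nu(h)/h$ is nondecreasing, $h^*\asymp_\PP h_0$.

Thus, with probability tending to one, $h^*$ lies in one of boundedly many nonrandom blocks with $b\asymp h_0$. Lemma~\ref{lem:error} gives \eqref{eq:plug} and, under (K), $\widehat\gamma(h^*)-\widetilde\gamma=O_\PP(h_0^H)$. Moreover, $\widetilde\gamma-\gamma=O_\PP(N^{-1/2})$. This settles $d=1$. For $d=2$, apply also the case $d=1$ of Lemma~\ref{lem:error} at each $t_k$, on the same blocks. Since $H_{t_k}\ge H$ and $N\m h_0\ge h_0^{-2H}$, it gives $\widehat\mu(t_k;h^*)-\mu(t_k)=O_\PP(h_0^H+N^{-1/2})$. The rate of $\widehat\Gamma$ follows.

\smallskip\noindent\emph{Common design.} The weights $W_{mk}$ do not depend on $i$. Whenever $\W(h)>0$, we have $\W(h)=N$ and $V_k(h)=N^{-1}\max_mW_{mk}(h)$. A sub-interval of $\mathcal T$ of length $x$ contains between $c\m x-1$ and $C\m x+1$ design points. So \eqref{eq:w} with $b=h$ gives $W_{mk}(h)\lesssim1/(\m h)$, and
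\[
\R(h^*)\le2\R(h_1)\lesssim h_0^{2H}+(N\m h_0)^{-1}\lesssim h_0^{2H}.
\]
We draw two consequences. First, the variance term gives
\[
\max_mW_{mk}(h^*)\lesssim\min(1,Nh_0^{2H})\le1/(\m h_0),
\]
because either $\m h_0=1$ or $N\m h_0^{2H+1}=1$. Second, the points within $\epsilon h$ of $t_k$ carry total weight $\lesssim\epsilon+1/(\m h)$. Fix $\epsilon$ so small that this weight is at most $1/2$ whenever $\m h\ge1/\epsilon$. For such $h$, the bias term gives $\R(h)\gtrsim h^{2H}$. Since $h_0\ge1/\m$, it follows that $h^*\le Ah_0$ for a constant $A$.

Hence $\widehat\gamma(h^*)$ is a convex combination, with coefficients $\lesssim(\m h_0)^{-d}$, of the $O((\m h_0)^d)$ averages
\[
\overline Y_{m_1\dots m_d}=\frac1N\sum_i\prod_kY_{im_k},\qquad |T_{m_k}-t_k|\le Ah_0.
\]
Each has variance $O(1/N)$ and mean $\EE\prod_kX(T_{m_k})=\gamma+O(h_0^H)$, by Assumption~\ref{A2}(b) and Cauchy--Schwarz. By Markov's inequality,
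\[
|\widehat\gamma(h^*)-\gamma|\lesssim(\m h_0)^{-d}\sum_{m_1,\dots,m_d}\big|\overline Y_{m_1\dots m_d}-\gamma\big|=O_\PP(h_0^H+N^{-1/2}).
\]
For $d=2$, the same argument with a single factor applies to each $\widehat\mu(t_k;h^*)$. Finally, $h_0^H\le\max(\m^{-H},N^{-1/2})$, because $\m h_0>1$ implies $h_0^{2H}=1/(N\m h_0)<1/N$.
\end{proof}

\begin{proof}[Details on the example of Section~\ref{sec:disc}]
This example plays no part in the proofs above. Write $\langle y\rangle$ for the distance from $y$ to $\mathbb Z$, and let $\lambda_j=4^{j^2}$. By the Borel--Cantelli lemma, the set
\[
\mathcal G=\{y:\langle\lambda_jy\rangle\le2^{-j}\text{ for infinitely many }j\}
\]
is Lebesgue null. On $[-1,1]$, let $K(u)=2/5$ if $\log|u|\in\mathcal G$, and $K(u)=1/2$ otherwise.

Take an independent uniform design. For a design point $x$, let $y_x$ be the logarithm of its distance to $\{s,t\}$. We claim that, almost surely, for every nonempty set $S$ of design points, every open interval of bandwidths contains an $h$ such that $y_x-\log h\in\mathcal G$ exactly when $x\in S$. Let $x_1,x_2,\dots$ run cyclically through $S$. Since $\lambda_{j+1}\ge2^j\lambda_j$, nested closed intervals give an $h$ with $\langle\lambda_j(y_{x_j}-\log h)\rangle\le2^{-j}$ for all large $j$. By Borel--Cantelli again, almost surely $\langle\lambda_j(y_x-y_{x'})\rangle>2^{1-j}$ for all $x\ne x'$ and all large $j$. This excludes the points outside $S$ and proves the claim.

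Now let $M_i=\m=N$ and $\HN=[\m^{-5/4},\m^{-1/2}]$, and let the errors be $\pm2$ with equal probabilities. Let $X_u=4+\cos(\Theta+\mathbb B_u)$, with $\mathbb B$ a Brownian motion and $\Theta$ an independent uniform angle. Then $\EE(X_u-X_v)^2=1-e^{-|u-v|/2}$, so $H=1/2$ and $h_0=1/\m$. With local averages over intervals of length $\m^{-1/2}$ as pilots, our Assumptions~\ref{A1}--\ref{A3} and the hypotheses of GKP hold.

The risk $\R$ takes finitely many values, so it has an exact minimizer $h^*$. The bandwidth rate does not use (K), so $h^*\in[h_0/A,Ah_0]$ for a constant $A$, with probability tending to one. Call a curve special if it has exactly two design points within $Ah_0$ of $\{s,t\}$, both of them within $h_0/A$ of $t$, and their errors have opposite signs. This has probability bounded away from zero. So, with probability tending to one, at least $cN$ curves are special.

By the claim, we can increase $h^*$ slightly so that every special curve gives weight $5/9$ to its positive error, while all other curves keep their weights. We can do the same with $4/9$. The two measurements on a special curve differ by at least $2$, so the two resulting values of $\widehat\mu(t;\cdot)$ differ by at least $2c/9$. For $d=2$ the special curves are discarded, so $\R$, $\widehat\gamma$ and $\widehat\mu(s;\cdot)\ge1$ are unchanged. We obtain two exact minimizers at which $\widehat\Gamma$ differs by at least $2c/9$, and they cannot both give consistent estimates.

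For $d=1$, start from a minimizer of the risk for the mean. The same changes multiply each weight, and hence $\R$, by at most $5/4$. Both new bandwidths are therefore admissible choices of $h^*$, and their mean estimates differ by at least $2c/9$.
\end{proof}

\end{document}
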